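\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{Optimal Packings of Hamiltonian Berge Cycles\\ in Random Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the maximum number of edge-disjoint Hamiltonian Berge cycles at every step of the random $r$-uniform hypergraph process, for every uniformity $3\le r\le n-1$. With high probability, for all $m$ simultaneously, this number after $m$ steps is exactly $\min\{\lfloor\delta/2\rfloor,\lfloor m/n\rfloor\}$, where $\delta$ is the current minimum degree. The case of one cycle and fixed $r$ is the stopping-time theorem of Bal, Berkowitz, Devlin and Schacht. Our result solves the packing problem for Berge cycles posed by Frieze. It also gives the sharp threshold for a random $r$-graph to decompose into Hamiltonian Berge cycles.
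\end{abstract}

\section{Introduction}

By an \emph{$r$-graph} we mean a family of $r$-subsets, called edges, of the vertex set $V=[n]$. A \emph{Hamiltonian Berge cycle} consists of a cyclic ordering $v_1,\dots,v_n$ of $V$ and distinct edges $f_1,\dots,f_n$ with $\{v_i,v_{i+1}\}\subseteq f_i$ for all $i$. List all $r$-subsets of $V$ in uniformly random order, and let $\cH(m)$ be the $r$-graph formed by the first $m$ of them. We write $T_k$ for the first time $m$ at which the minimum degree $\delta(\cH(m))$ is at least $k$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

For graphs, Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and Bollob\'as \cite{Bol} showed that $\cH(T_2)$ is Hamiltonian with high probability. Bollob\'as and Frieze \cite{BF} found $k$ edge-disjoint Hamiltonian cycles in $\cH(T_{2k})$ for fixed $k$. A long line of work, completed in \cite{KKO,KS,KOapp}, showed that $G(n,p)$ has $\lfloor\delta/2\rfloor$ edge-disjoint Hamiltonian cycles with high probability, for every $p$. For Berge cycles, the analogue of the first of these results is known.

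\begin{theorem}[Bal, Berkowitz, Devlin and Schacht \cite{BBDS}]\label{thm:old}
For each fixed $r\ge3$, with high probability $\cH(T_2)$ contains a Hamiltonian Berge cycle.
\end{theorem}

\noindent Im and Kim \cite{IK} extended Theorem \ref{thm:old} to the random process inside a dense host. Resilience results appear in \cite{CEP,ZCL}, and a rainbow version in \cite{ZC}. All of these concern a single cycle and fixed $r$. Frieze \cite[Problem 68]{FriezeBib} asks for packing and covering results for Berge cycles and for weak Berge cycles, in which edges may repeat.

We solve the packing problem for (ordinary) Berge cycles. A Hamiltonian Berge cycle has $n$ edges, at least two of which contain any given vertex. So an $r$-graph with $m$ edges has at most $\min\{\lfloor\delta/2\rfloor,\lfloor m/n\rfloor\}$ edge-disjoint ones. This bound is attained throughout the process, in every uniformity.

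\begin{theorem}\label{thm:main}
Let $r=r(n)$ satisfy $3\le r\le n-1$. With high probability, for every $0\le m\le\binom nr$, the maximum number of edge-disjoint Hamiltonian Berge cycles in $\cH(m)$ is
\[
\min\left\{\left\lfloor\frac{\delta(\cH(m))}2\right\rfloor,\ \left\lfloor\frac mn\right\rfloor\right\}.
\]
Equivalently, with high probability, for every $1\le k\le\binom nr/n$, the process first contains $k$ edge-disjoint Hamiltonian Berge cycles at time $\max\{T_{2k},kn\}$.
\end{theorem}

For graphs the second term of the minimum is redundant. For $r\ge3$ it takes over after $O(n\log n)$ steps, and from then on the cycles use \emph{every} edge whenever $n$ divides $m$.

\begin{corollary}\label{cor:dec}
Fix $r\ge3$ and $0<\gamma<1$, and let $c_r=\bigl(r-2-2\log(r/2)\bigr)^{-1}$. With high probability, $\cH(kn)$ decomposes into Hamiltonian Berge cycles for every $(1+\gamma)c_r\log n\le k\le\binom nr/n$, and for no $1\le k\le(1-\gamma)c_r\log n$.
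\end{corollary}

At the last step of the process, Theorem \ref{thm:main} recovers for large $n$ the fact that the complete $r$-graph has such a decomposition whenever $n$ divides $\binom nr$. This is due to Bermond and Verrall for $r=3$, and to K\"uhn and Osthus for $r\ge4$ (see \cite{KOberge}).

The proof in \cite{BBDS} uses rotations and boosters, which need spare edges, and a decomposition has none. We use spare \emph{vertices inside the edges} instead. We build $k$ disjoint $2$-factors while leaving a vertex of most edges unexposed. We then use these vertices to change which pair each edge represents. The outer scheme (find a factor that behaves like a random permutation, remove its short cycles by growing search trees, then merge the long cycles) goes back to Frieze \cite{Frieze88} and Cooper and Frieze \cite{CF}. Ferber and Mond \cite{FM} use a related scheme to pack cycles in random digraphs.

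Section \ref{sec:core} treats polylogarithmic $k$ and $r$, and is the main part of the proof. Section \ref{sec:all} deduces Theorem \ref{thm:main} and Corollary \ref{cor:dec}. Logarithms are to base $e$, and $n$ is always large. The letter $c$ denotes a positive absolute constant, not always the same one.

\section{Stopping time result for polylogarithmically many cycles}\label{sec:core}

It is convenient to allow repeated vertices in an edge. A \emph{word} is an element of $V^r$. Its positions are \emph{slots}, and its entries are their \emph{values}. A word is \emph{constant} if all its values agree. We work with a sequence of independent uniformly random words, and regard words with different indices as different. Let $\deg_m(v)$ be the number of slots with value $v$ in the first $m$ words.

\begin{definition}
A \emph{factor} is a set of $n$ words, each assigned two \emph{ends} (the values of two different slots), such that the resulting multigraph on $V$ is $2$-regular. Loops and double edges count as cycles. An \emph{open factor} is defined in the same way, except that some words, called \emph{dangling}, have only one end, and degrees are at most $2$. A vertex of degree less than $2$ is \emph{deficient}. To \emph{detach} a word from one of its ends is to forget that end.
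\end{definition}

A connected factor is a Hamiltonian Berge cycle made of words. Put
\[
k_0=\lceil\log^4n\rceil,\qquad t^*=\lceil n\log^5n\rceil,\qquad h=\lceil\log\log n\rceil .
\]
Throughout this section $3\le r\le\log^2n$ and $1\le k\le2k_0$, and all estimates are uniform in $r$ and $k$. Define
\begin{align*}
t&=\min\{m\ge kn:\ \PP(\Bin(rm,1/n)<2k)\le n^{-3/4}\},\\
\tau&=\min\{m\ge t:\ \deg_m(v)\ge2k\text{ for all }v\}.
\end{align*}
Let $D=t/n\ge k$ and $d=rD$. Then $t\le t^*$. Also $d\ge\frac12\log n$, because $(1-1/n)^{rt}\le n^{-3/4}$. We call a probability \emph{negligible} if it is $(\log n)^{-\omega(1)}$, and moreover is $n^{-\omega(1)}$ when $k\ge k_0$.

\begin{theorem}\label{thm:words}
Except with negligible probability, $\tau\le t^*$, and the first $\tau$ words contain either a constant word or $k$ disjoint connected factors.
\end{theorem}

\subsection{Statements of Lemmas}\label{sec:statements}

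The argument has three ingredients.
\begin{itemize}
\item[(i)] There are $k$ disjoint factors with few cycles, in which most words have an unexposed slot (Lemmas \ref{lem:props} and \ref{lem:factors}).
\item[(ii)] Unexposed slots let us repair an open factor without adding words (Lemma \ref{lem:search}).
\item[(iii)] Such repairs, together with a few exchanges of words, remove all short cycles (Lemma \ref{lem:short}).
\end{itemize}

\paragraph{Visible and hidden slots.} Let $\eps=10^{-3}$ and $\eta=\eps/30$. In advance, we designate some slots of the first $t$ words as \emph{tail} or \emph{head} slots, and group some of these into disjoint \emph{pairs}.
\begin{itemize}
\item If $r\ge5$, every word has $\lfloor r/5\rfloor$ pairs of tail slots and $\lfloor r/5\rfloor$ pairs of head slots.
\item If $r\le4$, there are three types of words. We give $\lfloor\eps t\rfloor$ words a pair of tail slots and one head slot, and another $\lfloor\eps t\rfloor$ words one tail slot and a pair of head slots. These two types are called \emph{flexible}. Every other word has one tail slot and one head slot.
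\end{itemize}
Tail and head slots are \emph{visible}, and the remaining slots of these words are \emph{hidden}. A word that is not flexible has at least $r/5$ hidden slots. The \emph{kind} of a visible slot records whether it is a tail or a head and, if $r\le4$, the type of its word. There are at most six kinds, each with at least $\eps dn/5$ slots. The paired tail slots form one kind, and we denote their number by $\Delta n$.

A vertex $v$ is \emph{special} if, for some kind, the number of slots of that kind with value $v$ differs from its expectation by more than $\eta$ times that expectation. Let $S$ be the set of special vertices. A vertex outside $S$ occupies at least $(2+\eps)D$ visible slots if $r\le4$, and at least $2D+d/9$ if $r\ge5$. Hence
\begin{equation}\label{eq:deg}
\deg_t(v)\ge2D+3>2k\qquad\text{for all }v\notin S.
\end{equation}

The \emph{incidence graph} is the bipartite multigraph between $V$ and the first $t^*$ words, with one edge for each slot. Let $N_i$ be the set of vertices of $V$ within distance $2i$ of $S$ in this graph, and let $W=V\setminus N_1$. Let $\cB$ be the set of words among the first $\min\{\tau,t^*\}$ that meet $N_1$. Let $\cP$ be the set of words among the first $t$ that do not. Flexible words and words of $\cB$ are \emph{red}. The other words of $\cP$ are \emph{blue}.

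The \emph{initial data} consist of the visible values, all words after the $t$-th, and all values of the words meeting $N_1$. They can be exposed in stages. The visible values determine $S$. We then expose the later words and the words meeting $S$, which determine $N_1$, and finally the words meeting $N_1$. Consequently, given the initial data, the hidden values of the words of $\cP$ are independent and uniform on $W$. By \eqref{eq:deg}, the initial data determine $\tau$.

\begin{lemma}\label{lem:props}
There is an absolute constant $q$ such that, except with negligible probability, the first $t^*$ words have the following properties.
\begin{itemize}
\item[(P1)] $\tau\le t^*$, $|S|\le n^{1-c}$, and $\deg_{t^*}(v)\le\log^8n$ for all $v$.
\item[(P2)] The words meeting $N_2$, with all their incidences, form a forest in the incidence graph. Each component has diameter at most $12q$, fewer than $q$ special vertices, and at most one vertex $v$ with $\deg_t(v)\le2k$.
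\item[(P3)] If $X\subseteq V$ and $|X|\le n/2$, then at most $\Delta|X|/3$ tail pairs have both values in $X$. The same holds for head pairs.
\item[(P4)] If $U\subseteq V$ and $|U|\le\log^{15}n$, then at most $(1+1/h)|U|+h$ words have two or more slots with values in $U$.
\item[(P5)] Each vertex lies in at most $h$ words that have a repeated value.
\end{itemize}
\end{lemma}

These properties imply that
\begin{equation}\label{eq:B}
|N_1|+|\cB|=o(n),\quad\text{and each $v\in W$ occupies fewer than $q$ slots of $\cB$.}
\end{equation}
The first claim follows from (P1). For the second, different slots of $\cB$ with value $v$ begin paths in the forest of (P2) leading to different special vertices.

\begin{lemma}\label{lem:factors}
Except with negligible probability, we can choose from the initial data alone disjoint factors $F_1,\dots,F_k\subseteq\cB\cup\cP$, each with at most $6\eps n$ red words and at most $\log^2n$ cycles. The ends of words of $\cP$ in these factors are values of visible slots.
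\end{lemma}

\paragraph{Exposing hidden slots.} Now condition on initial data for which these factors exist. We assume that \eqref{eq:B} holds, that (P2) holds for the words of $\cB$, and that the multigraph $F_1\cup\dots\cup F_k$ obeys the edge bound in (P4). These conditions depend only on the initial data.

The blue words of $F_i$ form \emph{class $i$}. (Later we may form further classes from unused blue words.) A \emph{table} consists of the $\lambda$-th hidden slots of the words of one class, for some $\lambda$. When the table is understood, $z(e)$ is the value of the slot of $e$ in it.

Each blue word is \emph{fresh}, \emph{sealed} or \emph{spent}, and each table has a set of \emph{fresh vertices}. At first all blue words are fresh, and each table has $W$ as its set of fresh vertices. We use three operations.
\begin{itemize}
\item \emph{Seal} a fresh word. This gives no information.
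\item \emph{Reveal} a hidden value of a word. If the word was fresh, it becomes spent.
\item \emph{Query} a fresh vertex $v$ in a table. We learn which fresh words $e$ of its class have $z(e)=v$. These words become spent, and $v$ ceases to be fresh in this table.
\end{itemize}
However we choose the operations, the following remains true.
\begin{itemize}
\item[$(*)$] Given the history, the unrevealed hidden values of fresh and sealed words are independent. For a fresh word, each is uniform on the fresh vertices of its table. For a sealed word, each is uniform on a superset of them.
\end{itemize}
We never move a word, or change its ends, while it is fresh. So the current $F_i$ always contains all fresh words of class $i$.

In total we shall use $n^{0.6}(\log n)^{O(1)}$ operations and make $(\log n)^{O(1)}$ changes of words or ends. In particular, our factors and open factors will always have $(\log n)^{O(1)}$ components. We give up if more than $n^{0.7}$ words cease to be fresh. This can happen only if (P1) fails, so it has negligible probability. The next lemma assumes these bounds.

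A cycle is \emph{long} if it has at least $n^{0.8}$ blue words, and \emph{short} otherwise.

\begin{lemma}\label{lem:search}
Let $F$ be an open factor containing all fresh words of class $i\le k$, and fix a table of this class. Let $e$ be a sealed dangling word of class $i$ with $z(e)$ unrevealed, and let $w$ be a fresh deficient vertex.

There is a search using $O(n^{0.6}\log n)$ operations in this table. It queries only $w$ and vertices that are ends of two fresh words of $F$, and it reveals no previously sealed word except $e$. If it succeeds, it gives $e$ a second end and changes one end of each of $O(\log n)$ previously fresh words. In the result $F'$, the degree of $w$ has increased by one and all other degrees are unchanged. Given the history, the following hold.
\begin{itemize}
\item[(a)] With probability at least $c$, the search succeeds and every cycle of $F'$ is long or is a cycle of $F$.
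\item[(b)] Suppose that $F$ arose from a factor $F_0$ by detaching $e$ from $w$, and that $e$ lay on a cycle of length at most $n/2$. With probability at least $c/\log n$, the search succeeds and merges two or more cycles of $F_0$ into one, leaving the others unchanged.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:short}
Except with negligible probability, using $(\log n)^{O(1)}$ searches, further operations and changes, we either find a constant word in $\cP$ or turn $F_1,\dots,F_k$ into disjoint factors in $\cB\cup\cP$ all of whose cycles are long.
\end{lemma}

\subsection{How the lemmas finish the proof}

\begin{proof}[Proof of Theorem \ref{thm:words}]
Apply Lemmas \ref{lem:props}, \ref{lem:factors} and \ref{lem:short}. Suppose that some resulting $F_i$ is disconnected, and take its shortest cycle. This cycle is long, so it contains a fresh word $e$ with an end $w$ that is fresh in the first table of class $i$. Seal $e$, detach it from $w$, and apply Lemma \ref{lem:search}(b). If cycles are merged as described there, keep the result, in which all cycles are still long. Otherwise restore $F_i$ and try again with a new $e$ and $w$.

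The probability of $\lceil\log^3n\rceil$ consecutive failures is $n^{-\omega(1)}$. Only $(\log n)^{O(1)}$ merges are needed. So, except with negligible probability, all the factors become connected after $(\log n)^{O(1)}$ searches.
\end{proof}

\subsection{Proofs of Lemmas}

Lemma \ref{lem:props} consists of first moment estimates, which we give in the Appendix.

\begin{proof}[Proof of Lemma \ref{lem:factors}]
An \emph{arrangement} consists of $k$ disjoint sets of $n$ words of $\cB\cup\cP$, together with distinct \emph{start} and \emph{finish} slots in each of these words, subject to the following conditions.
\begin{itemize}
\item In a word of $\cP$, the start is a tail slot and the finish is a head slot.
\item In each set, every vertex is the value of exactly one start and exactly one finish.
\item Each set has at most $6\eps n$ red words.
\end{itemize}
Steps 1--3 show that (P1)--(P4) imply the existence of an arrangement. Step 4 counts cycles.

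We first solve a fractional problem. Each word will receive a weight in $[0,1]$, which it distributes once over its tail slots and once over its head slots. Each vertex must receive exactly $k$ through tail slots and exactly $k$ through head slots. For words of $\cB$ we choose new tail and head slots for this purpose.

\medskip\noindent\textbf{Step 1: the words of $\cB$.} Let $\rho=k/D\le1$. Give a word of $\cB$ weight $1$ if it meets $S$, and weight $\rho$ otherwise. Root each component of the incidence forest of $\cB$ at a vertex of $V$, choosing the vertex with $\deg_t\le2k$ if there is one.

Every special vertex has at least $2k$ child words, all of weight $1$. Indeed, a root has $\deg_\tau\ge2k$, and any other vertex has $\deg_\tau\ge2k+1$. By \eqref{eq:deg}, every vertex of $N_1\setminus S$ has at least $2\lceil D\rceil$ child words. So the child words of each $v\in N_1$ can be split into two groups, each of total weight at least $k$. Make the slot of $v$ a tail slot in the first group and a head slot in the second. The slot of a parent in $W$ is not used. In every word of $\cB$, split the $r-1$ slots of its children into at least $r/4$ tail slots and at least $r/4$ head slots.

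Now work down from the roots. A vertex $v\in N_1$ has received at most $1\le k$ from its parent word. It takes from its child words exactly what it needs to reach $k$ on each side. Each word spreads its remaining tail weight evenly over the tail slots of its children, and likewise for heads.

A vertex $v\in W$ receives weight only from its parent word, which avoids $S$. So it receives at most $4\rho/r=4k/d$, and its remaining tail demand $b(v)$ lies in $[(1-4/d)k,k]$. Define $\rho'$ by
\[
\rho'|\cP|=\sum_{v\in W}b(v)=kn-\text{weight}(\cB).
\]
The remaining head demands satisfy the same bounds and have the same sum. Since $\text{weight}(\cB)\ge\rho(t-|\cP|)$, we have $\rho'\le\rho$. By \eqref{eq:B}, $b(v)/\rho'=(1+o(1))D$ uniformly in $v\in W$.

\medskip\noindent\textbf{Step 2: the words of $\cP$.} Give each of these words weight $\rho'$. We treat tails, as heads are symmetric, and we measure in units of $\rho'$. First let each word spread its one unit evenly over its tail slots. By \eqref{eq:B} and the definition of $S$, each $v\in W$ receives a load $L(v)$ with
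\begin{equation}\label{eq:load}
(1-2\eta)D\le L(v)\le(1+\eta)D.
\end{equation}
The errors $b(v)/\rho'-L(v)$ therefore have absolute value at most $3\eta D$, and they sum to zero.

Each paired tail slot holds the same amount $\kappa$, where $\kappa\Delta\ge\eps D/2$. We may move up to $\kappa$ in either direction within each pair. The tail pairs of $\cP$ form a multigraph on $W$ with minimum degree at least $(1-2\eta)\Delta$. By (P3), each $X\subseteq W$ with $|X|\le|W|/2$ sends at least $\Delta|X|/4$ of its edges to $W\setminus X$. The capacity of this cut is at least $\eps D|X|/8\ge3\eta D|X|$. By the max-flow min-cut theorem, all errors can be corrected. This solves the fractional problem.

\medskip\noindent\textbf{Step 3: rounding and splitting.} Take two copies $V^+,V^-$ of $V$. Our solution is a flow in which each vertex of $V^+$ sends $k$, each vertex of $V^-$ receives $k$, and each word carries at most $1$. The flow through red words is at most $2\eps t\rho+|\cB|\le3\eps kn$. By the integrality of minimum cost flows, there is an integral flow with the same properties. This is a $k$-regular bipartite multigraph whose edges are distinct words, at most $3\eps kn$ of them red.

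We claim that every $j$-regular spanning subgraph $G$ of it with at most $3\eps jn$ red edges splits into perfect matchings with at most $6\eps n$ red edges each. This is clear for $j\le2$. For $j\ge3$, let $j\mu$ be the number of red edges of $G$, so that $\mu\le3\eps n$. By induction, it suffices to find one perfect matching with between $\mu$ and $6\eps n$ red edges.

By K\"onig's theorem, $G$ has perfect matchings $M_0$ and $M_1$ with at most $\mu$ and at least $\mu$ red edges, respectively. We may assume that $M_1$ has more than $6\eps n$. Transform $M_0$ into $M_1$ one alternating cycle at a time: delete an edge, exchange edges one by one around the cycle, and add the last edge. Each step changes the number of red edges by at most one. So some matching $M$ of size at least $n-1$ has exactly $\lceil4.5\eps n\rceil$ red edges. We are done if $M$ is perfect, or if it has an augmenting path using at most $\eps n$ edges of $M$.

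Suppose not. Let $L_i$ be the set of vertices of $V^+$ whose shortest alternating path from the uncovered vertex of $V^+$ uses $i$ edges of $M$. Some augmenting path exists, so $L_i\ne\emptyset$ for all $i\le\eps n$. For such $i$, let $U_i$ consist of $L_0\cup\dots\cup L_i$ and their partners in $M$. An edge leaving $U_i$ from $V^+$ must start in $L_i$. By regularity, fewer edges leave $U_i$ from $V^-$ than from $V^+$. Hence at most $2j|L_i|$ edges leave $U_i$.

Let $s=\lceil\log n\rceil$. By averaging, some $3s$ consecutive layers with indices at most $\eps n$ have total size $O(s)$. Choose $L_i$ among the first $s$ of these and $L_{i'}$ among the last $s$, both of size $O(1)$. Then $U=U_{i'}\setminus U_i$ has $\Theta(s)$ vertices and spans at least $j(|U|-O(1))/2\ge1.4|U|$ edges. Its projection to $V$ violates (P4). This proves the claim, and so an arrangement exists.

\medskip\noindent\textbf{Step 4: counting cycles.} Record an arrangement by the indices of its words and slots, without their values. Fix an ordering of all possible records in advance. Whenever an arrangement exists, choose the one with the first record. This choice depends only on the initial data.

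Given the words, let $\sigma$ be a uniformly random permutation of $V$ fixing $N_2$ pointwise, and apply $\sigma$ to all head values in $\cP$. Each vertex outside $N_2$ keeps its tail counts and receives the head counts of a non-special vertex, so $S$ does not change. The words meeting $N_1$ do not change either. Hence $N_1,N_2,\tau,\cB,\cP$ and the set of records of arrangements are all unchanged. It follows that this operation preserves both the distribution of the words and the chosen record.

The $i$-th set of the arrangement defines a permutation $\pi_i$ of $V$, mapping starts to finishes, and the operation replaces $\pi_i$ by $\sigma\pi_i$. The first-return map of $\sigma\pi_i$ on $V\setminus N_2$ is $\sigma$ composed with that of $\pi_i$, so it is uniformly random. The number $Y$ of cycles of a random permutation of at most $n$ points satisfies $\EE\,2^Y\le n+1$. Thus, with probability $1-n^{-\omega(1)}$, no factor has more than $\log^2n$ cycles meeting $V\setminus N_2$. By (P2), no cycle lies inside $N_2$.
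\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:search}]
A \emph{site} is a path of $F$ consisting of three fresh words of class $i$, whose two inner vertices are fresh. Delete from $F$ one word of each cycle, and every word that is not fresh or has a non-fresh end. At least $(1-7\eps)n$ words remain, and they form at most $7\eps n$ paths. So we can fix $\lceil0.3n\rceil$ edge-disjoint sites, and we consider only these. Their inner vertices are distinct, and different from $w$.

Label the sites by a uniformly random ordering, and give each a uniformly random direction. This labels their words and inner vertices too. All ties below are broken using labels.

\medskip\noindent\textbf{The search.} All sites start \emph{untouched}. We grow two trees, one generation at a time. Each tree stops as soon as the generation under construction has at least $n^{0.6}$ members, which we call its \emph{leaves}. The search fails if this does not happen within $C\log n$ generations, where $C$ is a large constant.

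The \emph{forward tree} consists of words and has root $e$. To process a word $f$, reveal $z(f)$. If this is an inner vertex of an untouched site, the site becomes touched, and its two words at $z(f)$ are the children of $f$. When the tree stops, seal its leaves.

The \emph{backward tree} consists of vertices and has root $w$. To process a vertex $x$, query it. Each untouched site having a word $f$ with $z(f)=x$ becomes touched. Choose one such $f$ in the site, the middle word if possible. Those ends of $f$ that are inner vertices of the site become children of $x$.

Finally, reveal $z$ on the forward leaves. The search succeeds if one of these values is a backward leaf. In that case the two trees give a chain
\[
e=e_0,\ x_1,\ e_1,\ \dots,\ x_\ell,\ e_\ell,\ x_{\ell+1}=w,\qquad1\le\ell=O(\log n),
\]
with $z(e_j)=x_{j+1}$ for $0\le j\le\ell$. For $1\le j\le\ell$, the vertex $x_j$ is an inner vertex of a site and $e_j$ is a word of that site at $x_j$. These $\ell$ sites are distinct. Attach $e$ to $x_1$, and for $1\le j\le\ell$ replace the end $x_j$ of $e_j$ by $x_{j+1}$. The result $F'$ has the required degrees.

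\medskip\noindent\textbf{Probability of success.} Whenever a member of either tree is processed, only $o(n)$ sites have been touched. By $(*)$, a forward member has two children with conditional probability at least $0.59$. For a backward member, the untouched sites contribute independently. Each gives at least one child with probability at least $(3-o(1))/n$, and two children with probability at least $1/n$.

So, until it stops, each tree dominates a Galton--Watson process with bounded offspring and mean at least $1.1$. By the second moment method, generation $g$ of such a process has at least $1.1^g/2$ members with probability at least $c$. Hence both trees reach their leaves with probability at least $c$. The final step then fails with probability at most $(1-n^{-0.4})^{n^{0.6}}=o(1)$.

\medskip\noindent\textbf{Symmetry.} For $e$ and for each labelled word, record whether its $z$-value is $w$, a labelled inner vertex (and which one), or neither. By $(*)$, this record has the same distribution for every labelling, so it is independent of the labelling. It determines whether the search succeeds, and the labels along the chain. Therefore, \emph{given success and $\ell$, the sites of the chain form a uniformly random sequence of $\ell$ distinct sites, with independent uniform directions.}

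\medskip\noindent\textbf{Proof of (a).} Recall that $F$ has $(\log n)^{O(1)}$ components. By the symmetry, with conditional probability $1-o(1)$ the following holds. Starting from any site of the chain and walking along $F$ in either direction, we pass $n^{0.8}$ sites before meeting a site of the chain or the end of a path. A cycle of $F'$ that is not a cycle of $F$ contains $x_j$ or $e_j$ for some $1\le j\le\ell$. It therefore contains one of these stretches, and so it is long.

\medskip\noindent\textbf{Proof of (b).} The cycle of $e$ contains at most $n/6$ sites. So with conditional probability at least $1/3$, some site of the chain lies on another cycle. Condition on any unordered set of $\ell$ sites with this property.

The factor $F_0$ is cut once between $e$ and $w$, and once in each of these sites. Each cut has two sides. Let $A$ be the perfect matching on the $2\ell+2$ sides that pairs the two sides of each cut. Let $B$ pair the sides joined by an uncut segment of $F_0$. Both matchings are determined by the set of sites. The new incidences form a third perfect matching $N$.

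Reversing a site exchanges which side of its cut carries $x_j$ and which carries $e_j$. Thus the $2^\ell\ell!$ choices of order and directions correspond bijectively to the matchings $N$ for which $A\cup N$ is a single cycle. The cut cycles merge into one exactly when $B\cup N$ is a single cycle too.

For any perfect matchings $A,B$ on $2\ell+2$ points, at least $1\cdot3\cdots(2\ell-1)$ matchings $N$ have both properties. This is trivial for $\ell=0$. For $\ell\ge1$, fix a point $x$ and match it to any $y\notin\{x,A(x),B(x)\}$, which can be done in at least $2\ell-1$ ways. Delete $x$ and $y$, add $A(x)A(y)$ to $A$ and $B(x)B(y)$ to $B$, and use induction. So the cycles merge with conditional probability at least
\[
\prod_{j=1}^{\ell}\frac{2j-1}{2j}\ge\frac1{2\ell}\ge\frac c{\log n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:short}]
We mark one word on each short cycle, and give the cycle many options for breaking it at that word. Each option will succeed with probability at least $c$.

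\medskip\noindent\textbf{Step 1: marking.} The factors have $M\le\log^7n$ short cycles in total. By (P2), no cycle consists only of words of $\cB$, and at most $6q$ consecutive words of a cycle lie in $\cB$. So a cycle $C$ has at least $2\alpha|C|$ words of $\cP$, where $\alpha=1/(12q+2)$. Let $K=4h/\alpha$. We claim that we can mark a word $e_C\in\cP$ on each short cycle $C$ so that every vertex is an end of at most $K$ marked words.

Otherwise, take a minimal family $\mathcal C$ of short cycles that cannot be marked in this way. Its total length $\Lambda$ exceeds $K$. Fix $C\in\mathcal C$ and mark the other members. Then every word of $\cP$ on $C$ has an end that is already an end of $K$ marked words. There are at most $2M$ such vertices, so $|C|=O(M)$. Moreover, at least $\alpha|C|$ vertices of $C$ lie on other members of $\mathcal C$.

Hence $\Lambda\le\log^{15}n$, and the union of $\mathcal C$ has $\Lambda$ edges and at most $(1-\alpha/2)\Lambda$ vertices. By (P4), $\Lambda\le(1-\alpha/4)\Lambda+h$. This gives $\Lambda\le K$, a contradiction.

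\medskip\noindent\textbf{Step 2: options.} Let $Q_C\subseteq W$ be the set of ends of $e_C$. We define the options for $C$ in three cases.

\smallskip\textbf{Case I: $D<\sqrt d$.} Here $r>\sqrt d$, so every word of $\cP$ is blue and has at least $\sqrt d/5$ hidden slots. The options are the indices $\lambda$ of these slots.

\smallskip\textbf{Case II: $D\ge\sqrt d$ and $k<D/3$.} At least $0.6t$ blue words lie in no factor. From them we greedily form disjoint new classes. Each consists of $\lceil n/10\rceil$ words $f$ with distinct chosen tail values $x_f$. If we cannot complete a class, then all remaining words have all their tail values in a set of fewer than $n/10$ vertices. By \eqref{eq:load}, at most $0.11t$ words then remain. So we obtain at least $D$ new classes, and these are the options.

\smallskip\textbf{Case III: $D\ge\sqrt d$ and $k\ge D/3$.} If $e_C$ is a loop, reveal all its values and add to $Q_C$ one that differs from its end. If there is none, we have found a constant word and we stop. Thus $Q_C$ now consists of two vertices of $W$.

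The options for $C$ are the classes $j\le k$ such that every word of $F_j$ with an end in $Q_C$ is blue and unmarked. This excludes the factor containing $C$. By \eqref{eq:B} and the definition of $S$, at most $13\eps D+2q$ red words of the factors have an end in $Q_C$. At most $2K$ marked words do. So there are at least $D/4$ options. For $f$ in class $j$, let $x_f$ be the value of its start slot in the arrangement. These values are distinct within each class.

\smallskip In every case, each short cycle has at least $\sqrt d/5$ options. Each vertex lies in at most $K+h$ of the sets $Q_C$ unless (P5) fails, and we give up if this bound is violated. Say that $C$ and $C'$ \emph{conflict} if $Q_C$ and $Q_{C'}$ intersect or are joined by a word of the factors. For any $m$ short cycles, the union of their sets has at most $2m$ vertices, and by (P4) it spans at most $4m+h$ words of the factors. So there are $O(h^3m)$ conflicts among these cycles.

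We can therefore order the short cycles so that each conflicts with $O(h^3)$ earlier ones. Let $J=\lceil d^{1/3}\rceil$. Since $h^3J=o(\sqrt d)$, we can greedily give each short cycle a list of $J$ options so that conflicting cycles have disjoint lists.

Let $Q=\bigcup_CQ_C$, and seal every fresh word of the factors with an end in $Q$. From now on, fresh words of the factors have no end in $Q$. In particular they are not loops.

\medskip\noindent\textbf{Step 3: attempts.} Treat the original short cycles in turn, skipping any that have already disappeared. For a cycle $C$ of $F_i$, try the options on its list until one succeeds. After a failed attempt, restore the factors. Write $e=e_C$, and let $u,u'$ be its ends, which may coincide. Below, a search counts as successful only if it has the outcome in Lemma \ref{lem:search}(a).

In Case I, with option $\lambda$, detach $e$ from $u$ and search from $e$ to $u$ in table $\lambda$ of class $i$.

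In Cases II and III, with option $j$, we use the first table of each class. Orient the cycles of the current factors, so that each vertex has one \emph{out-word} in each factor. In each factor, all but $7\eps n$ vertices have a fresh out-word. Also $|C|\le7\eps n$, since $C$ is an original short cycle. Proceed as follows.
\begin{enumerate}
\item Choose a fresh word $g$ of $F_i$, not on $C$, whose ends $y,y'$ are fresh in the table of class $i$, and seal it. In Case III, require also that the out-words of $y$ and $y'$ in $F_j$ are fresh, and seal these too. Most words of $F_i$ are valid choices for $g$.

\item Call a fresh word $f$ of class $j$ \emph{suitable} if $x_f$ is not on $C$ and has a fresh out-word in $F_i$. In Case III, require also that both ends of $f$ are fresh in the table of class $j$. There are at least $n/10-14\eps n-o(n)\ge n/20$ suitable words. Query $u$ and $u'$ in the table of class $j$. We need distinct suitable words $f,f'$ with $z(f)=u$ and $z(f')=u'$, having no common end in Case III. By $(*)$, these exist with probability at least $c$.

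\item Delete $e$ and $g$ from $F_i$. Seal the out-words of $x_f$ and $x_{f'}$, and detach them from these vertices. Add $f$ with ends $u,x_f$, and add $f'$ with ends $u',x_{f'}$. This creates no cycle, because $x_f$ and $x_{f'}$ were the last vertices of two different directed paths disjoint from $C$. There are now two dangling words and two deficient vertices $y,y'$. Two searches make $F_i$ a factor again.

\item In Case II, discard $e$ and $g$. In Case III, write $Q_C=\{p,p'\}$. Delete $f$ and $f'$ from $F_j$, and detach the out-words of $p,p',y,y'$ from these four vertices. Add $e$ with ends $p,p'$, and add $g$ with ends $y,y'$. This creates no cycle, because the four vertices were the last vertices of four different directed paths. There are four dangling words, and the deficient vertices are the four former ends of $f$ and $f'$. Four searches make $F_j$ a factor again.
\end{enumerate}

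We check that earlier attempts have not used the randomness needed here. A vertex of $Q$ is queried only in the role of $u$ or $u'$, and only in the table given by the current option. Conflicting cycles have disjoint lists, so $u$ and $u'$ are still fresh in that table. In Case I, $e$ is sealed and its $\lambda$-th hidden value has not been revealed.

In Case III, the original words of $F_j$ at $p$ and $p'$ are sealed and unmarked. Such a word can be revealed or altered only in item 4 of an attempt with option $j$, made for $C$ or for a cycle conflicting with $C$. There has been no such attempt, so these words are still in place and unrevealed. Finally, within one attempt, a search does not query the other deficient vertices or reveal the other dangling words. So every use of Lemma \ref{lem:search} is justified.

An attempt involves at most six searches. Given the history, it therefore succeeds with probability at least $c$. A successful attempt destroys $C$, creates no short cycle, and keeps the factors disjoint. The probability that some cycle exhausts its list is at most $(1-c)^J\log^7n$. This is negligible, because $J\ge c\log^{1/3}n$ always, and $J\ge\log^{4/3}n$ when $k\ge k_0$.
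\end{proof}

\section{All times and all uniformities}\label{sec:all}

We use the fact that the Chernoff and Hoeffding bounds also hold for sampling without replacement \cite{Hoe}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We must show that with high probability, for all $1\le k\le\binom nr/n$, the $r$-graph $\cH(\max\{T_{2k},kn\})$ has $k$ edge-disjoint Hamiltonian Berge cycles.

First suppose that $r\ge n-2$. Cut the process into consecutive blocks of $n$ edges, ignoring any remainder. With high probability, every vertex lies in more than $n/2$ edges of every block. By a theorem of Moon and Moser \cite{MM}, a bipartite graph with parts of size $n$ and minimum degree greater than $n/2$ is Hamiltonian. Applied to the incidence graph of a block, this shows that every block forms a Hamiltonian Berge cycle.

Now let $r\le n-3$. For $3\le s\le\min\{r,\log^2n\}$, take random words of length $s$. Enlarge the set of values of each word to an $r$-set by adding uniformly random new vertices, called \emph{fillers}. Let $\mathcal E$ be the event that the first $t^*$ words are non-constant and give distinct $r$-sets. Then
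\[
\PP(\mathcal E)\ge1-\frac{t^*}{n^2}-\frac{(t^*)^2}{\binom n3}=1-o(1).
\]
By symmetry, given $\mathcal E$ these sets are distributed as the first $t^*$ edges of the process. Conditioning on $\mathcal E$ at most doubles any probability, and disjoint connected factors give edge-disjoint Hamiltonian Berge cycles. We apply Theorem \ref{thm:words} with $s$ in place of $r$. If $sk\ge\frac12\log^2n$, the Chernoff bound gives
\begin{equation}\label{eq:tight}
t=kn\qquad\text{and}\qquad\PP(\tau\ne kn)=n^{-\omega(1)}.
\end{equation}

\textbf{Case I: $k\le k_0$ and $r\le\log^2n$.} Take $s=r$, and let $Z=\{v:\deg_{t-1}(v)<2k\}$. The definition of $t$ gives $\EE|Z|\le n^{1/4}(1-1/n)^{-r}\le2n^{1/4}$. The expected number of fillers in the first $t^*$ sets is $(\log n)^{O(1)}$. By Markov's inequality, both counts are at most $n^{1/3}$ with probability $1-O(n^{-c})$. Given the words, each filler is uniform on at least $n-r$ vertices. So with probability $1-O(n^{-c})$, no filler lies in $Z$.

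If $t>kn$, then $\EE|Z|>n^{1/4}$ by the minimality of $t$. The events $v\in Z$ are pairwise negatively correlated, so in this case $Z\ne\emptyset$ with probability $1-O(n^{-1/4})$, by Chebyshev's inequality.

Suppose that these events hold and that $\tau>kn$. Whether $\tau>t$ or $\tau=t$, some $v\in Z$ has $\deg_{\tau-1}(v)<2k$. As $v$ is not a filler, it lies in fewer than $2k$ of the first $\tau-1$ sets. Thus $\tau\le\max\{T_{2k},kn\}$, except with negligible probability. Theorem \ref{thm:words} and a union bound over $k\le k_0$ finish this case.

\textbf{Case II: $k\le k_0$ and $r>\log^2n$.} Take $s=\lfloor\log^2n\rfloor$, and use \eqref{eq:tight}, Theorem \ref{thm:words} and the same union bound.

\textbf{Case III: $k_0<k\le n^9$.} Take $s=3$, and let $k_0\le k'\le2k_0$. By \eqref{eq:tight} and Theorem \ref{thm:words}, $\cH(k'n)$ decomposes into Hamiltonian Berge cycles with probability $1-n^{-\omega(1)}$. Any $k'n$ consecutive edges of the process have the same distribution as $\cH(k'n)$. The first $kn$ edges split into intervals of such lengths. Only polynomially many intervals occur over all $k\le n^9$, so with high probability they all decompose.

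\textbf{Case IV: $k>n^9$.} As in \cite{KOberge}, we match hyperedges to the edges of graph cycles. Let $G$ be the multigraph formed by $k$ independent uniformly random Hamiltonian cycles of $K_n$. Let $Y$ be a nonempty proper subset of $\binom V2$, and put $y=|Y|/\binom n2$.

A random triple contains $3y$ pairs of $Y$ on average, and some triple contains exactly one or two. So a random triple, and hence also a random $r$-set, contains a pair of $Y$ with probability at least
\[
y+\frac1{3\binom n3}\ge y+2n^{-3}.
\]
By Hoeffding's inequality, except with probability $2\exp(-2k/n^6)$, at least $(y+n^{-3})kn$ edges of $\cH(kn)$ contain a pair of $Y$, and at most $(y+n^{-3})kn$ edges of $G$ lie in $Y$. These error probabilities sum to $o(1)$ over all $Y$ and all $k>n^9$.

This verifies Hall's condition for matching the edges of $G$ to edges of $\cH(kn)$ containing them, the case $Y=\binom V2$ being trivial. The matching turns the $k$ cycles into edge-disjoint Hamiltonian Berge cycles.
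\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dec}]
By Theorem \ref{thm:main}, with high probability $\cH(kn)$ decomposes for exactly those $k$ with $\delta(\cH(kn))\ge2k$. Each degree is hypergeometric with mean $rk$. By the Chernoff bound, it is less than $2k$ with probability at most $e^{-k/c_r}$. The sum of $ne^{-k/c_r}$ over $k\ge(1+\gamma)c_r\log n$ is $o(1)$.

For $k\le(1-\gamma)c_r\log n$, use the coupling above with $s=r$. Stirling's formula gives
\[
\PP(\deg_{kn}(v)=2k-1)=e^{-k/c_r}n^{o(1)}\ge n^{-1+\gamma-o(1)}.
\]
By Chebyshev's inequality and a union bound, with high probability for each such $k$ more than $n^{\gamma/2}$ vertices have $\deg_{kn}<2k$. With high probability there are fewer than $n^{\gamma/2}$ fillers, so $\delta(\cH(kn))<2k$ for all these $k$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:props}}

\begin{proof}[Proof of Lemma \ref{lem:props}]
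We begin with two estimates. Both remain valid after conditioning on the values of a bounded number of slots.

First, there is an absolute constant $\beta>0$ such that, for fixed $j$, any $j$ given vertices are all special with probability $O(n^{-\beta j})$. Indeed, at least $j/12$ of them must deviate in the same kind and in the same direction. Their total count in that kind is, up to an additive $O(1)$, binomial with mean at least $\eps dj/60-O(1)$. Now apply the Chernoff bound and $d\ge\frac12\log n$.

Second, two given vertices both have $\deg_t\le2k$ with probability at most
\[
\PP\bigl(\Bin(rt-O(1),1/n)\le2k\bigr)^2\le n^{-3/2+o(1)}.
\]
Here we use the negative correlation of multinomial counts and the definition of $t$. Removing $O(1)$ trials costs a factor $1+o(1)$, and allowing the value $2k$ costs a factor $O(d)$.

\medskip\textbf{(P1)} Each $\deg_{t^*}(v)$ is binomial with mean between $3\log^5n$ and $2\log^7n$. So with probability $1-n^{-\omega(1)}$, all these degrees lie between $2k$ and $\log^8n$. By Markov's inequality, $|S|\le n^{1-\beta/2}$ with probability $1-O(n^{-\beta/2})$. If $k\ge k_0$, then $d\ge\log^4n$, and $S=\emptyset$ with probability $1-n^{-\omega(1)}$.

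\medskip\textbf{(P2)} This is vacuous if $S=\emptyset$, so we may assume $k<k_0$. Let $q=\lceil2/\beta\rceil+1$. We show that with probability $1-O(n^{-c})$, no ball of radius $12q$ about a special vertex contains $q$ special vertices, or a cycle, or two vertices with $\deg_t\le2k$.

A violation is witnessed by a connected subgraph of the incidence graph of bounded size. This is, respectively, a tree with $q$ special vertices, a graph with a cycle and a special vertex, or a tree with two vertices having $\deg_t\le2k$. A pattern with $a$ nodes and $b$ edges can be placed in at most $n^{a+o(1)}$ ways, and each placement is present with probability $n^{-b}$. By the two estimates above, the expected number of witnesses is at most
\[
n^{1-\beta q+o(1)}+n^{-\beta+o(1)}+n^{-1/2+o(1)}=O(n^{-c}).
\]

The graph in (P2) is a union of connected pieces, one for each $v\in S$. The piece of $v$ consists of the words within distance $5$ of $v$ and their incidences, so it has radius at most $6$ about $v$. A component with at least $q$ special vertices would contain a connected union of $q$ pieces. This would put $q$ special vertices within distance $12q$ of one of them. So each component has fewer than $q$ pieces, and hence diameter at most $12q$. It therefore lies in one of the balls above, and (P2) follows.

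\medskip\textbf{(P3)} Let $|X|=xn$ with $0<x\le1/2$. The number of tail pairs inside $X$ is binomial with mean $\Delta|X|x/2$. By the Chernoff bound, it exceeds $\Delta|X|/3$ with probability at most
\[
\left(\tfrac{3x}2\,e^{1-3x/2}\right)^{\Delta|X|/3}\le x^{c\Delta|X|}.
\]
There are at most $(e/x)^{|X|}\le x^{-3|X|}$ sets of this size. Since $x^{|X|}\le1/n$ and $\Delta\to\infty$, the union bound is $n^{-\omega(1)}$. The same argument applies to head pairs.

\medskip\textbf{(P4)} Let $L=\log^{40}n$. If $|U|=u\le\log^{15}n$, the expected number of words with two slots in $U$ is at most $t^*r^2u^2/n^2\le L/n$. As $n^{1/h}\ge2L^2$, the failure probability is at most
\[
\sum_{u\ge1}n^u(L/n)^{u+u/h+h}\le(L/n)^h\sum_{u\ge1}\bigl(L^2n^{-1/h}\bigr)^u=n^{-\omega(1)}.
\]

\medskip\textbf{(P5)} A word contains a given vertex and has a repeated value with probability at most $r^3/n^2$. So the failure probability is at most $n(t^*r^3/n^2)^h=n^{-\omega(1)}$.
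\end{proof}

\end{document}
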